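\documentclass[11pt, oneside]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{geometry}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\vv}{\textsc{v}_p^k}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Lm}[Th]{Lemma}
\newtheorem{C}[Th]{Corollary}
\theoremstyle{definition}
\newtheorem{D}[Th]{Definition}
\newtheorem{Notation}[Th]{Notation}

\begin{document}

\title[Two Stars Theorem for BV Functions of Jordan-Wiener Type]{A Short Proof of the Two Stars Theorem for Multivariate BV Functions of Jordan-Wiener Type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A.~Brudnyi and Yu.~Brudnyi proved that, for $1<p<\infty$ and $d/p<k$, the space of functions of bounded $(k,p)$-variation on the $d$-dimensional cube is isomorphic to the second dual of the closure of its smooth functions. They also identified the first dual as an atomic space. We give a short self-contained proof of this theorem. Its only tools from functional analysis are the Hahn-Banach theorem and the Riesz representation theorem. The main step is to split a functional into a part controlled by large cubes and a part controlled by small ones. Two brief complements show that the isomorphisms are isometries and reprove the theorem of the same authors on discontinuities.
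\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main Concept (Motivation)}
The Wiener $p$-variation of a function of one variable is the largest $\ell_p$ sum of its oscillations over nonoverlapping intervals. In \cite{BB}, A.~Brudnyi and Yu.~Brudnyi replaced intervals by subcubes of $[0,1]^d$, and oscillation by the uniform distance to polynomials of degree less than $k$. This gives a Banach space $V_p^k$, in which the smooth functions generate a closed subspace $\vv$. Their paper culminates in the \emph{two stars theorem}: if $1<p<\infty$ and $d/p<k$, then
\begin{equation}\label{stars}
(\vv)^*\cong U_p^k\qquad\text{and}\qquad(\vv)^{**}\cong V_p^k,
\end{equation}
where $U_p^k$ is a predual of $V_p^k$ built from atoms.

We derive \eqref{stars} from three elementary facts.\smallskip

\noindent (a) On any finite set, a function of $V_p^k$ can be interpolated by a smooth function of comparable variation. Hence $U_p^k$ embeds in $(\vv)^*$ as a closed subspace.\smallskip

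\noindent (b) In the norm of $(V_p^k)^*$, every measure annihilating the polynomials of degree less than $k$ is a limit of discrete measures. Hence it belongs to $U_p^k$.\smallskip

\noindent (c) Every functional on $\vv$ is a norm limit of such measures.\smallskip

Fact (c) is the heart of the proof. We split a functional into two parts, controlled by the cubes of side at least $\delta$ and less than $\delta$, respectively. The first part is a measure, because a packing contains boundedly many large cubes. As $\delta\to0$, its norm tends to the norm of the whole functional. The norms of the two parts add in the $\ell_{p'}$ sense, so the second part tends to zero.

\subsection{Historical Remarks}
(a) \emph{One variable.} The model for \eqref{stars} is de Leeuw's theorem on the second dual of the little H\"older space \cite{dL}. For the description of the first dual as a completion of a space of measures, see Hanin \cite{Ha}. The case $d=k=1$ of the biduality in \eqref{stars} is due to Kislyakov \cite{Ki}; see also \cite{AAK}.\smallskip

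\noindent (b) \emph{Several variables.} For variations defined by approximation in $L_q$, $1<q<\infty$, the isometric two stars theorem is \cite[Thm.\,2.7 and Cor.\,2.8]{BB1}. The case considered here was announced in \cite[Thm.\,2.11]{BB1} and treated in \cite{BB}, in both places as an isomorphism. The argument in \cite{BB} goes through a study of the discontinuities, a comparison with spaces over $L_\infty$, and weak$^*$ compactness of a set of infinite chains. It also invokes the Krein-\v Smulian theorem and the theorems of Rosenthal \cite{Ro} and Bourgain-Fremlin-Talagrand \cite{BFT} on the first Baire class. Our proof of \eqref{stars} needs only a three-line estimate of the jumps in place of the first ingredient, and none of the others.\smallskip

\noindent (c) \emph{Abstract results.} General two stars theorems are given in \cite{Pe,DGPSS}. There the small space is a separable $M$-ideal in its bidual, and so has a separable dual. They do not cover \eqref{stars}, since $U_p^k$ is nonseparable \cite[\S2.3]{BB}.\smallskip

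\noindent (d) \emph{Ideas taken from earlier work.} Section 3 is the standard duality argument, as in \cite[\S11]{BB}. Smoothing combined with a contraction of the cube is used in \cite{BB1,DGPSS}. Correcting the smoothed function by bumps is the plan of \cite[\S4]{BB}. Sorting the intervals of a packing by length is used for $d=k=1$ in \cite[\S2.3]{AAK}, and the end of the proof of Lemma \ref{split} is a familiar argument of Kadec-Klee type. In the complements, representing a functional by a measure on a compact norming set follows \cite{dL} and \cite[\S13]{BB}, and the use of Markov's inequality follows \cite[\S3]{BB}. The main new point is that Lemmas \ref{meas} and \ref{split} give surjectivity directly, by approximation in norm.

\subsection{Basic Definitions}
The definitions are those of \cite{BB}. All spaces are real.

\begin{Notation}
We fix $d,k\in\N$ and $1\le p<\infty$, and put $Q^d:=[0,1]^d$ and $\frac1p+\frac1{p'}=1$. The letter $c$ denotes positive constants depending only on $d,k,p$.

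A \emph{cube} is a nondegenerate closed subcube $Q\subset Q^d$ with edges parallel to the axes. Its sidelength is $\lambda(Q)$. A \emph{packing} is a finite family of cubes with disjoint interiors. We write $|S|$ for Lebesgue measure and put $Q_r(x):=x+[-r,r]^d$; this set need not lie in $Q^d$.

The spaces $\ell_q$ consist of functions on $Q^d$ and are taken with respect to counting measure. For $f\in\ell_\infty$ and $u\in\ell_1$ we put $\langle f,u\rangle:=\sum_x f(x)u(x)$. The restrictions to $Q^d$ of smooth functions on $\RR^d$ form the space $C^\infty$, and the polynomials of degree less than $k$ form its subspace $\PP$. Finally, $M$ is the space of finite signed Borel measures on $Q^d$ with the total variation norm.
\end{Notation}

\begin{D}
For $f\in\ell_\infty$ let
\[
E_k(f;Q):=\inf_{m\in\PP}\sup_Q|f-m|,\qquad
|f|_V:=\sup_\pi\Big(\sum_{Q\in\pi}E_k(f;Q)^p\Big)^{1/p},
\]
where $\pi$ ranges over all packings. Put $\dot V_p^k:=\{f\in\ell_\infty:|f|_V<\infty\}$. The seminorm $|\cdot|_V$ vanishes exactly on $\PP$, so it is a norm on $V_p^k:=\dot V_p^k/\PP$. The closure of $(C^\infty\cap\dot V_p^k)/\PP$ in $V_p^k$ is denoted by $\vv$. The number $s:=d/p$ is called the \emph{smoothness}.
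\end{D}

A point lies in at most $2^d$ cubes of a packing, and $E_k(f;Q)^p\le\sum_{x\in Q}|f(x)|^p$. Therefore
\begin{equation}\label{lp}
\ell_p\subset\dot V_p^k.
\end{equation}

\begin{D}
An \emph{atom} on a cube $Q$ is a function $a_Q\in\ell_1$ that vanishes outside $Q$, annihilates $\PP$ and satisfies $\|a_Q\|_1\le1$. A \emph{chain} is a sum $b=\sum_{Q\in\pi}c_Qa_Q$ over a packing $\pi$, and its size is $[b]:=\|\{c_Q\}\|_{p'}$. On the linear span $U^0$ of all atoms put
\[
\|u\|_U:=\inf\sum_j\,[b_j],
\]
the infimum being over all ways of writing $u$ as a finite sum of chains $b_j$. The completion of $U^0$ is $U_p^k$.
\end{D}

Every $u\in\ell_1$ annihilating $\PP$ is a multiple of an atom on $Q^d$. Thus
\begin{equation}\label{U0}
U^0=\{u\in\ell_1:u\perp\PP\}\qquad\text{and}\qquad\|u\|_U\le\|u\|_1.
\end{equation}

\subsection{Outline of the Paper}
The results are stated in Section 2. Sections 3 and 4 contain the complete proof of \eqref{stars}. Sections 5 and 6 prove the two complements and are not needed for it. No result of \cite{BB} or \cite{BB1} is used in the proofs.

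\section{Formulation of the Main Results}

\subsection{Duality Theorem}
We first identify the dual of the atomic space; compare \cite[\S2.3]{BB}.

\begin{Th}\label{dual}
The seminorm $\|\cdot\|_U$ is a norm, and the pairing $\langle f,u\rangle$ identifies $V_p^k$ isometrically with $(U_p^k)^*$.
\end{Th}

Accordingly, we regard $U_p^k$ as the norm closure of $U^0$ in $(V_p^k)^*$. Let
\[
R:U_p^k\to(\vv)^*
\]
be the operator restricting a functional to $\vv$. Clearly $\|R\|\le1$.

\subsection{Two Stars Theorems}
The next two statements are the final results of \cite[\S2.4]{BB}, with the same hypotheses.

\begin{Th}\label{main}
Let $1<p<\infty$ and $s<k$. Then $R$ is an isomorphism of $U_p^k$ onto $(\vv)^*$. That is, each continuous linear functional on $\vv$ equals $Ru$ for exactly one $u\in U_p^k$, and
\[
\|Ru\|\le\|u\|_U\le c\,\|Ru\|.
\]
\end{Th}

\begin{C}[Two stars theorem]\label{two}
Under the same hypotheses, $R^*$ is an isomorphism of $(\vv)^{**}$ onto $V_p^k$, and it is the identity on $\vv$.
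\end{C}

Our first complement removes the constant.

\begin{Th}\label{iso}
Under the same hypotheses, $R$ and $R^*$ are isometries.
\end{Th}

\subsection{Structure Properties of $\dot V_p^k$ Functions}
The second complement is a short proof of \cite[Thm.\,2.1]{BB}. Here $d,k\in\N$ and $1\le p<\infty$ are arbitrary.

\begin{Th}\label{struct}
Every $f\in\dot V_p^k$ is continuous outside an at most countable set. Moreover:

{\rm (a)} if $d=1$, then $f$ has one-sided limits everywhere;

{\rm (b)} if $d\ge2$, then $\lim_{y\to x,\,y\ne x}f(y)$ exists for every $x\in Q^d$;

{\rm (c)} if $s>k$, then $\dot V_p^k=\ell_p\oplus\PP$ as vector spaces.
\end{Th}

\section{Proof of Theorem \ref{dual}}

Since $\PP$ is finite-dimensional, the Hahn-Banach theorem shows that the dual of $\{u\in\ell_1(Q):u\perp\PP\}$ is isometrically $\ell_\infty(Q)/\PP$. In particular, $E_k(f;Q)$ is the supremum of $\langle f,a_Q\rangle$ over the atoms on $Q$. The duality between $\ell_p$ and $\ell_{p'}$ then gives, for every $f\in\ell_\infty$,
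\begin{equation}\label{norming}
|f|_V=\sup\{\langle f,b\rangle: b\text{ is a chain with }[b]\le1\}.
\end{equation}
By the definition of $\|\cdot\|_U$, the right-hand side is the norm, possibly infinite, of the functional $\langle f,\cdot\rangle$ on $U^0$.

By \eqref{U0}, every functional on $U^0$ bounded for $\|\cdot\|_U$ is bounded for $\|\cdot\|_1$. So it equals $\langle f,\cdot\rangle$ for some $f\in\ell_\infty$, unique modulo $\PP$. This proves the duality.

Finally, if $\|u\|_U=0$, then $u$ annihilates $\dot V_p^k$. By \eqref{lp} this space contains the indicator of every point, so $u=0$. \qed

\section{Proofs of Theorem \ref{main} and Corollary \ref{two}}

\subsection{Auxiliary Results}
For $g\in C^\infty$, Taylor's formula gives
\begin{equation}\label{taylor}
E_k(g;Q)\le c\,\lambda(Q)^k\max_{|\alpha|=k}\sup_Q|D^\alpha g|.
\end{equation}
Let $|g|_{<\delta}$ and $|g|_{\ge\delta}$ be defined like $|g|_V$, using only cubes with $\lambda(Q)<\delta$ and $\lambda(Q)\ge\delta$, respectively. Both are seminorms bounded by $|g|_V$. Since $\sum_{Q\in\pi}\lambda(Q)^d\le1$ for every packing, \eqref{taylor} shows that $C^\infty\subset\dot V_p^k$ if $s\le k$, and that
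\begin{equation}\label{small}
|g|_{<\delta}=O(\delta^{k-s})\to0\quad\text{as }\delta\to0,\qquad\text{if }g\in C^\infty\text{ and }s<k.
\end{equation}

The first two lemmas establish fact (a) of the Introduction.

\begin{Lm}\label{smooth}
Let $f\in\dot V_p^k$ and $\omega(x):=\varlimsup_{y\to x}|f(y)-f(x)|$.

{\rm (a)} $\|\omega\|_p\le2|f|_V$. In particular, $f$ has at most countably many discontinuities and is Borel measurable.

{\rm (b)} There are functions $f_t\in C^\infty$, $0<t<1$, such that
\[
\|f_t\|_\infty\le\|f\|_\infty,\qquad|f_t|_V\le|f|_V,\qquad\varlimsup_{t\to0}|f_t(x)-f(x)|\le\omega(x)\quad(x\in Q^d).
\]
\end{Lm}

\begin{proof}
(a) Given finitely many points $x$, choose disjoint cubes $Q_x$ that are neighbourhoods of these points relative to $Q^d$. Subtracting a polynomial from $f$ does not change $\omega$, so $\omega(x)\le2E_k(f;Q_x)$. Now sum the $p$-th powers.

(b) Fix a smooth $\rho\ge0$ on $\RR^d$ supported in $Q^d$ with $\int\rho=1$. Put $A_z(x):=(1-t)x+tz$ and
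\[
f_t(x):=\int_{Q^d}f(A_z(x))\rho(z)\,dz=t^{-d}\int_{Q^d}f(y)\,\rho\Big(\frac{y-(1-t)x}{t}\Big)\,dy,\qquad x\in Q^d.
\]
The second formula shows that $f_t\in C^\infty$. The first gives the first and third inequalities, since $A_z(x)\in Q^d\cap Q_t(x)$.

For $z\in Q^d$, the homothety $A_z$ preserves $\PP$ and maps packings to packings. Hence $|f\circ A_z|_V\le|f|_V$. For a chain $b$ with $[b]\le1$ we get
\[
\langle f_t,b\rangle=\int_{Q^d}\langle f\circ A_z,b\rangle\rho(z)\,dz\le|f|_V.
\]
The second inequality now follows from \eqref{norming}.
\end{proof}

\begin{Lm}\label{interp}
Let $s\le k$, let $f\in\dot V_p^k$, and let $F\subset Q^d$ be finite. Then there is $g\in C^\infty$ with
\[
g=f\ \text{ on }F,\qquad\|g\|_\infty\le3\|f\|_\infty,\qquad|g|_V\le c|f|_V.
\]
\end{Lm}

\begin{proof}
If $|f|_V=0$, take $g=f$. Otherwise, Lemma \ref{smooth} allows us to fix $t$ so that the numbers $\gamma_x:=f(x)-f_t(x)$ satisfy
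\[
\sum_{x\in F}|\gamma_x|^p\le(3|f|_V)^p.
\]
Fix, once and for all, a smooth $\beta$ supported in $[-1,1]^d$ with $0\le\beta\le1=\beta(0)$. Choose $r>0$ so that the sets $Q_{2r}(x)$, $x\in F$, are disjoint, and put
\[
h(y):=\sum_{x\in F}\gamma_x\,\beta\Big(\frac{y-x}{r}\Big),\qquad g:=f_t+h.
\]
The first two assertions are clear. For the third, we show that every cube $Q$ satisfies
\begin{equation}\label{bump}
E_k(h;Q)^p\le c\,r^{-d}\sum_{x\in F}|\gamma_x|^p\,|Q\cap Q_{2r}(x)|.
\end{equation}

We may assume that $Q$ meets some $Q_r(x)$, $x\in F$. Among such points take an $x$ with the largest $|\gamma_x|$, and put $\tau:=\min\{\lambda(Q),r\}$. Then
\[
E_k(h;Q)\le c\,|\gamma_x|(\tau/r)^k.
\]
Indeed, this follows from \eqref{taylor} if $\lambda(Q)\le r$, and from $\sup_Q|h|\le|\gamma_x|$ otherwise. A point of $Q\cap Q_r(x)$ lies in a subcube of $Q$ of side $\tau$, and this subcube is contained in $Q_{2r}(x)$. So $\tau^d\le|Q\cap Q_{2r}(x)|$. Since $kp\ge d$, we have $(\tau/r)^{kp}\le(\tau/r)^d$, and \eqref{bump} follows.

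Summing \eqref{bump} over a packing gives $|h|_V^p\le c\,4^d\sum_{x\in F}|\gamma_x|^p$. Hence $|g|_V\le c|f|_V$.
\end{proof}

Next we prove fact (b). The integrals below make sense by Lemma \ref{smooth}\,(a).

\begin{Lm}\label{meas}
Let $1<p<\infty$. If $\mu\in M$ annihilates $\PP$, then the functional $f\mapsto\int f\,d\mu$ on $V_p^k$ belongs to $U_p^k$.
\end{Lm}

\begin{proof}
Fix a finite subset of $Q^d$ on which interpolation from $\PP$ is uniquely solvable, and transfer it to each cube $Q$ by a homothety. Let $L_Qf\in\PP$ interpolate $f$ on the transferred set. Then $L_Q$ fixes $\PP$, and its norm on $\ell_\infty(Q)$ does not depend on $Q$. Hence
\[
\sup_Q|f-L_Qf|\le c\,E_k(f;Q).
\]

Write $\mu=\mu_0+\nu$, where $\mu_0$ is discrete and $\nu$ has no point masses. Let $\pi_n$ be the division of $Q^d$ into $n^d$ equal cubes. Choose Borel sets $Q'\subset Q$, $Q\in\pi_n$, that partition $Q^d$. The formula
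\[
\langle f,u_n\rangle:=\int f\,d\mu_0+\sum_{Q\in\pi_n}\int_{Q'}L_Qf\,d\nu
\]
defines $u_n\in\ell_1$. It agrees with $\mu$ on $\PP$, so $u_n\in U^0$. By H\"older's inequality,
\[
\Big|\int f\,d\mu-\langle f,u_n\rangle\Big|\le c\sum_{Q\in\pi_n}E_k(f;Q)\,|\nu|(Q')
\le c\,|f|_V\,\|\nu\|^{1/p'}\max_{Q\in\pi_n}|\nu|(Q)^{1/p}.
\]
The maximum tends to $0$, since otherwise, by compactness, $\nu$ would have a point mass. Thus $u_n\to\mu$ in $(V_p^k)^*$.
\end{proof}

The last lemma is fact (c).

\begin{Lm}\label{split}
Let $1<p<\infty$, $s<k$, and let $\varphi\in(\vv)^*$ have norm $1$. Then there are measures $\mu_\delta\in M$ and numbers $b_\delta$, $0<\delta<1$, such that $b_\delta\to0$ as $\delta\to0$ and, for all $g\in C^\infty$,
\begin{equation}\label{parts}
\Big|\int g\,d\mu_\delta\Big|\le|g|_{\ge\delta},\qquad
\Big|\varphi(g)-\int g\,d\mu_\delta\Big|\le b_\delta\,|g|_V.
\end{equation}
\end{Lm}

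\begin{proof}
Separating the large and the small cubes of a packing, we obtain
\[
|\varphi(g)|\le|g|_V\le\big(|g|_{\ge\delta}^p+|g|_{<\delta}^p\big)^{1/p},\qquad g\in C^\infty.
\]
By the Hahn-Banach theorem, the functional $(g,g)\mapsto\varphi(g)$ extends from the diagonal of $C^\infty\times C^\infty$ to a linear functional $(g,h)\mapsto\mu_\delta(g)+\psi_\delta(h)$ with
\[
|\mu_\delta(g)+\psi_\delta(h)|\le\big(|g|_{\ge\delta}^p+|h|_{<\delta}^p\big)^{1/p}.
\]
Let $a_\delta$ be the norm of $\mu_\delta$ with respect to $|\cdot|_{\ge\delta}$, and $b_\delta$ the norm of $\psi_\delta$ with respect to $|\cdot|_{<\delta}$. Then
\begin{equation}\label{ab}
\varphi=\mu_\delta+\psi_\delta\qquad\text{and}\qquad a_\delta^{p'}+b_\delta^{p'}\le1.
\end{equation}

A packing by cubes of side at least $\delta$ has at most $\delta^{-d}$ members. So $|\mu_\delta(g)|\le|g|_{\ge\delta}\le\delta^{-d/p}\|g\|_\infty$, and by the Riesz representation theorem $\mu_\delta$ is given by a measure. Both inequalities in \eqref{parts} now hold.

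If $g\in C^\infty$ and $|g|_V\le1$, then $\varphi(g)\le a_\delta+|g|_{<\delta}$. By \eqref{small}, this gives $\varphi(g)\le\varliminf_{\delta\to0}a_\delta$. The supremum of $\varphi(g)$ over such $g$ is $1$, so $a_\delta\to1$. Since $p'<\infty$, \eqref{ab} forces $b_\delta\to0$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Let $u\in U^0$ and $|f|_V\le1$. For a finite set $F\subset Q^d$, take $g$ from Lemma \ref{interp}. Then
\[
|\langle f,u\rangle|\le|\langle g,u\rangle|+|\langle f-g,u\rangle|\le c\,\|Ru\|+4\|f\|_\infty\sum_{x\notin F}|u(x)|.
\]
The last sum can be made arbitrarily small, since $u\in\ell_1$. By Theorem \ref{dual} we conclude that $\|u\|_U\le c\|Ru\|$. This extends by continuity to all of $U_p^k$. Hence $R$ is injective and has closed range.

Now let $\varphi\in(\vv)^*$ have norm $1$. By the first inequality in \eqref{parts}, the measures $\mu_\delta$ annihilate $\PP$. By Lemma \ref{meas} they define elements $u_\delta\in U_p^k$. The second inequality in \eqref{parts} gives
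\begin{equation}\label{conv}
\|\varphi-Ru_\delta\|\le b_\delta\to0.
\end{equation}
So the range of $R$ is dense as well as closed, and $R$ is onto. \qed

\subsection{Proof of Corollary \ref{two}}
By Theorems \ref{dual} and \ref{main}, $R^*$ is an isomorphism of $(\vv)^{**}$ onto $(U_p^k)^*=V_p^k$. It sends $g\in\vv$ to the functional $u\mapsto(Ru)(g)=\langle g,u\rangle$, that is, to $g$. \qed

\section{Proof of Theorem \ref{iso}}

We keep the notation of Section 4.2. By \eqref{conv} and Theorem \ref{main}, $u_\delta\to R^{-1}\varphi$. Since $\|R\|\le1$, it suffices to prove that $\|u_\delta\|_U\le1$ for each $\delta$.

Let $K\subset M$ consist of all sums $\nu=\sum_{Q\in\pi}\nu_Q$ in which
\begin{itemize}
\item $\pi$ is a packing by cubes of side at least $\delta$;
\item $\nu_Q$ is a measure supported in $Q$ that annihilates $\PP$;
\item $\sum_{Q\in\pi}\|\nu_Q\|^{p'}\le1$.
\end{itemize}
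Such a sum has at most $\delta^{-d}$ terms. So $K$ is bounded, and hence metrizable in the weak$^*$ topology. Any sequence in $K$ has a subsequence along which the number of terms is constant, the cubes converge, and the measures $\nu_Q$ converge weak$^*$. The three conditions pass to the limit. Thus $K$ is compact.

For a bounded Borel function $f$ put $\hat f(\nu):=\int f\,d\nu$, $\nu\in K$. H\"older's inequality gives $\sup_K|\hat f|\le|f|_V$. On the other hand, $K$ contains all chains $b$ with $[b]\le1$ on cubes of side at least $\delta$. Hence, as in \eqref{norming}, $|g|_{\ge\delta}\le\sup_K|\hat g|$ for $g\in C^\infty$.

By \eqref{parts}, $\hat g\mapsto\int g\,d\mu_\delta$ is therefore a well-defined functional of norm at most $1$ on a subspace of $C(K)$. The Hahn-Banach and Riesz theorems give a signed measure $\sigma$ on $K$ with $\|\sigma\|\le1$ and
\begin{equation}\label{bary}
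\int g\,d\mu_\delta=\int_K\hat g\,d\sigma,\qquad g\in C^\infty.
\end{equation}

Consider the bounded Borel functions $g$ for which $\hat g$ is Borel and \eqref{bary} holds. By dominated convergence, this class is closed under pointwise limits of uniformly bounded sequences. So it contains all continuous functions, and hence all bounded Borel functions. By Lemma \ref{smooth}\,(a), it contains $\dot V_p^k$. Thus $|\int f\,d\mu_\delta|\le|f|_V$ for all $f\in\dot V_p^k$, that is, $\|u_\delta\|_U\le1$. \qed

\section{Proof of Theorem \ref{struct}}

The first assertion is contained in Lemma \ref{smooth}\,(a).\smallskip

\noindent (a), (b) Fix $x\in Q^d$. We claim that $f$ has a limit at $x$ along each nonempty set
\[
H_i^\pm:=\{y\in Q^d:\pm(y_i-x_i)>0\},\qquad1\le i\le d.
\]
By symmetry it is enough to treat $H_i^+$, in which case $x_i<1$.

Let $\varepsilon>0$. There is a positive $\delta\le(1-x_i)/2$ such that $E_k(f;Q)<\varepsilon$ for every cube $Q\subset Q_{2\delta}(x)$ with $x\notin Q$. Otherwise we could choose inductively infinitely many disjoint cubes with $E_k(f;Q)\ge\varepsilon$, contradicting $|f|_V<\infty$.

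Any two points $y,z\in H_i^+\cap Q_{\delta/2}(x)$ lie in a cube $Q$ of side $\delta$ whose $i$-th projection begins at $\min\{y_i,z_i\}$. This cube omits $x$ and is contained in $Q_{2\delta}(x)$. Choose $m\in\PP$ with $\sup_Q|f-m|<\varepsilon$. By Markov's inequality (equivalence of norms on $\PP$, and scaling), the Lipschitz constant of $m$ on $Q$ is at most $c\,\delta^{-1}\sup_Q|m|$. Hence
\[
|f(y)-f(z)|\le2\varepsilon+c\,\delta^{-1}(\|f\|_\infty+\varepsilon)\,\|y-z\|.
\]
Letting $y,z\to x$ and then $\varepsilon\to0$, we obtain the claim from the Cauchy criterion.

For $d=1$ the claim is (a). Let $d\ge2$. The sets $H_i^\pm$ cover $Q^d\setminus\{x\}$, and for each $i$ at least one of them is nonempty. Two nonempty ones with different indices $i$ intersect in a set whose closure contains $x$. So all the limits coincide, which proves (b).\smallskip

\noindent (c) Let $kp<d$, and suppose that $g\in C^\infty\setminus\PP$. Then some directional derivative of $g$ of order $k$ is bounded away from zero on some cube $Q_0$. The $k$-th difference in that direction annihilates $\PP$. By the mean value theorem, it yields $E_k(g;Q)\ge\eta\,\lambda(Q)^k$ for all cubes $Q\subset Q_0$, with a fixed $\eta>0$. Dividing $Q_0$ into $n^d$ equal cubes, we get
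\[
|g|_V^p\ge\eta^p\lambda(Q_0)^{kp}\,n^{d-kp}\to\infty.
\]
Thus $C^\infty\cap\dot V_p^k=\PP$.

For $f\in\dot V_p^k$, the functions $f_t$ of Lemma \ref{smooth} therefore form a bounded subset of $\PP$. Along some sequence $t\to0$ they converge to a polynomial $m\in\PP$. The same lemma gives $|f-m|\le\omega\in\ell_p$. Hence $\dot V_p^k\subset\ell_p+\PP$. The reverse inclusion follows from \eqref{lp}, and clearly $\ell_p\cap\PP=\{0\}$. \qed

\end{document}
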